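\documentclass[12pt]{elsarticle}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\begin{frontmatter}

\title{Classification and stability of solitary-wave solutions to a dual
equation of the Kaup-Boussinesq system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all smooth solitary-wave solutions to Guha's dual equation of
the Kaup-Boussinesq system, for all values of its two parameters, and show
that the expressions previously reported are not solutions. When both
parameters vanish, a background $(k,r)$ carries exponentially decaying waves
of speed $c\ne k$ exactly when $(k+r)c>k^2$. There are two such waves if
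$cr<0$ and one otherwise. In this case we also prove that every wave with
$kr>0$ is spectrally unstable, that every background carrying solitary waves
carries nonlinearly unstable ones, and that the small waves are spectrally
stable when $-3<k/r<-3/2$.
\end{abstract}

\begin{keyword}
dual equation of the Kaup-Boussinesq system \sep solitary-wave solution \sep
bifurcation method \sep Evans function \sep stability
\MSC 35Q51 \sep 34C23 \sep 35B35 \sep 35Q35
\end{keyword}
\end{frontmatter}

\section{Introduction}

Solitary waves organize the long-time behaviour of many models in fluid
dynamics and optics. To understand their role in a given model, one needs to
know which waves exist and which of them survive small perturbations.

Starting from the Kaup-Boussinesq system \cite{Kaup}
\begin{equation}\label{KB}
u_t=v_{xxx}+2(uv)_x,\qquad v_t=u_x+2vv_x,
\end{equation}
Guha \cite{Guha} introduced a dual system. In the form given in \cite{ZTF}, it
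reads
\begin{equation}\label{G}
m_t+(mu+\tfrac12u_x^2+u^2+2uv)_x=0,\qquad p_t+(pu)_x=0,
\end{equation}
with $m=u_{xx}+\alpha u+\beta v$ and $p=\beta u+v$. The choice
$\alpha=\beta=0$ gives
\begin{equation}\label{D}
u_{xxt}+(uu_{xx}+\tfrac12u_x^2+u^2+2uv)_x=0,\qquad v_t+(uv)_x=0 .
\end{equation}

Much is known about the Kaup-Boussinesq system and its variants. Klein and
Saut \cite{KS} survey the subject, Dutykh and Ionescu-Kruse \cite{DI} describe
the travelling waves in the presence of vorticity, and Maul\'en and Mu\~noz
\cite{MM} study asymptotic stability. For the related two-component
Camassa-Holm systems, Chen, Liu and Qiao \cite{CLQ} proved orbital stability
by Hamiltonian methods. The only study of solitary waves of \eqref{D} that we
know is that of Zhou, Tian and Fan \cite{ZTF}. They applied the bifurcation
method of Li and Liu \cite{LL} and reported solutions for one choice of the
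integration constants at each speed $c>\sqrt3$. Their reduction contains an
error (Remark \ref{err}), and they did not consider stability.

In this paper we find all smooth solitary waves of \eqref{G}, for every
$\alpha$, $\beta$, speed and background (Theorem \ref{gen}). For \eqref{D} we
count them explicitly (Theorem \ref{class}), prove instability results that
need no smallness assumption (Theorem \ref{inst}), and find an open set of
spectrally stable waves (Theorem \ref{stab}). No integrability or Hamiltonian
structure is used. We rely on the Evans function of Pego and Weinstein
\cite{PW92} and on their method of passing to the KdV limit \cite{PW97}. For
\eqref{D} this limit is not enough, since eigenvalues might also emerge from
two branch points on the imaginary axis, a phenomenon known as edge
bifurcation \cite{KSa}. Nonlinear instability is proved by expanding a
solution in powers of the unstable mode, an idea used in \cite{Gr,RT}. Here
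the expansion converges in Lagrangian coordinates.

Section 2 derives the planar system and finds its homoclinic orbits. Section 3
lists the solitary waves of \eqref{D}. Sections 4 and 5 treat instability and
stability, and Section 6 concludes.

\section{Bifurcation analysis}

Put $\theta=\alpha-\beta^2$ and $\gamma=1+\theta-2\beta$. Since
$m=u_{xx}+\theta u+\beta p$, system \eqref{G} is equivalent to
\begin{equation}\label{G2}
u_{xxt}+\theta u_t+(uu_{xx}+\tfrac12u_x^2+\gamma u^2+2up)_x=0,\qquad
p_t+(up)_x=0 .
\end{equation}
System \eqref{D} is the case $\theta=0$, $\gamma=1$, $p=v$. A \emph{solitary
wave} of speed $c$ on the background $(k,r)$ is a solution $u=\varphi(\xi)$,
$p=\psi(\xi)$, $\xi=x-ct$, with $\varphi\in C^3$ nonconstant, $\psi\in C^1$,
and $(\varphi,\psi)\to(k,r)$ as $\xi\to\pm\infty$. One integration gives
\begin{equation}\label{tw}
(\varphi-c)\varphi''+\tfrac12\varphi'^2+\gamma\varphi^2-\theta c\varphi
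+2\varphi\psi=g_1,\qquad(\varphi-c)\psi=g_2 .
\end{equation}

\begin{lemma}
For every solitary wave, $k\neq c$ and $\varphi-c$ has no zero.
\end{lemma}

\begin{proof}
This is clear if $g_2\ne0$. Let $g_2=0$ and $z=\varphi-c$, and let $I$ be a
component of $\{z\ne0\}$. On $I$ we have $\psi=0$, and \eqref{tw} integrates
to
\[
\tfrac12zz'^2+\tfrac\gamma3z^3+(\gamma-\tfrac\theta2)cz^2+C_1z=C_2 .
\]
Suppose that $z\to0$ at an end of $I$. Since $z'$ is bounded along a sequence
tending to that end, $C_2=0$. Eliminating $z'^2$ from \eqref{tw} then gives
\begin{equation}\label{lin}
z''+\tfrac23\gamma z+(\gamma-\tfrac\theta2)c=0\quad\text{on }I .
\end{equation}
At a finite end of $I$, $z'$ and $z''$ cannot both vanish, for otherwise
$z\equiv0$ on $I$. So this zero is isolated, and \eqref{lin} holds on the
adjacent component too. The zeros of a nontrivial solution of \eqref{lin} are
discrete, so by continuation $z$ solves \eqref{lin} on $\mathbb R$. But no
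nonconstant solution of \eqref{lin} has finite limits at both ends. Hence
$I=\mathbb R$ and $k\ne c$.
\end{proof}

Let $d=k-c$. The map
\begin{equation}\label{scale}
(u,p)(x,t)\mapsto d^{-1}(u,p)(x\sgn d,\ t/|d|)
\end{equation}
preserves \eqref{G2} and the direction of time, and it divides $k,r,c$ by
$d$. We may therefore \emph{normalize} $k-c=1$. Then $w=\varphi-c$ is
positive, $w\to1$, and $\psi=r/w$. The first integral of \eqref{tw} shows that
$w'^2$ has limits at $\pm\infty$, and then so does $w''$. These limits must
vanish, which fixes $g_1$. We obtain
\begin{gather}
ww''+\tfrac12w'^2+f(w)=0,\qquad f(w)=\frac{(w-1)Q(w)}{w},\label{ode}\\
Q(w)=\gamma w^2+\big(\gamma(2k-1)-\theta c\big)w-2cr .\notag
\end{gather}
Thus the planar system $w'=y$, $y'=-(\frac12y^2+f(w))/w$ has the first
integral $\frac12wy^2+F(w)$, where
\begin{equation}\label{F}
F(w)=\int_1^wf=\tfrac\gamma3(w-1)^3+\big(\gamma k-\tfrac{\theta c}2\big)(w-1)^2
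-2cr(w-1-\ln w).
\end{equation}
Solitary waves are its orbits homoclinic to $(1,0)$, and they satisfy
$ww'^2=-2F(w)$. We call a wave \emph{outer} if $w$ takes values in
$J_+=(1,\infty)$, and \emph{inner} if $w$ takes values in $J_-=(0,1)$.

\begin{theorem}\label{gen}
Let $k-c=1$. Every solitary wave of \eqref{G} is outer or inner. A wave with
values in $J_\pm$ exists if and only if $Q<0$ at all points of $J_\pm$ close
to $1$ and $F$ takes a positive value on $J_\pm$. It is unique up to
translation and is given by
\begin{equation}\label{par}
|\xi|=\left|\int_w^{w_*}\sqrt{\frac{s}{-2F(s)}}\,ds\right|,\qquad
\varphi=c+w,\qquad\psi=\frac rw,
\end{equation}
where $w_*$ is the zero of $F$ in $J_\pm$ nearest to $1$.
\end{theorem}

\begin{proof}
A solitary wave cannot meet a multiple zero of $F$, since it would then be at
an equilibrium. In particular $w\neq1$ everywhere. As $F\le0$ on the range of
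$w$, the extreme value of $w$ is the nearest zero $w_*$, this zero is simple,
and $F$ changes sign there. This gives necessity. The data $(w,w')=(w_*,0)$
give uniqueness and \eqref{par}.

Conversely, $F(w)$ is the integral of $|s-1|Q(s)/s$ over the interval between
$1$ and $w$, and $Q$ has at most two zeros. As $w$ moves away from $1$, the
hypotheses force $F$ first to decrease, then to increase, and possibly to
decrease again. It crosses zero at a point $w_*$ where $Q>0$, so $w_*$ is
simple. The solution through $(w_*,0)$ is even and tends monotonically to $1$,
because $F<0$ between $1$ and $w_*$ and $F(1)=F'(1)=0$.
\end{proof}

\begin{remark}\label{err}
In \cite{ZTF} one sets $\varphi'=y/\sqrt2$, but Eq.~(2.5) there replaces
$\frac12\varphi'^2$ by $\frac12y^2$ instead of $\frac14y^2$. The polynomial
first integral of \cite{ZTF} therefore belongs to the equation
$(\varphi-c)\varphi''+\varphi'^2+\varphi^2+2\varphi\psi=g_1$. If a profile
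satisfied both this equation and \eqref{tw} with $\theta=0$, $\gamma=1$, then
$\varphi'^2$ would be constant. Hence the solitary profiles obtained from that
integral do not solve \eqref{D}.
\end{remark}

\section{Solitary-wave solutions to system (\ref{D})}

From now on $\theta=0$ and $\gamma=1$. Define
\[
\Delta=(k+r)c-k^2 ,
\]
whose sign is preserved by \eqref{scale}. In normalized variables
$\Delta=cr-k=kr-k-r$, and
\[
Q(w)=w^2+(2k-1)w-2cr,\qquad Q(1)=-2\Delta .
\]
Moreover $F\to+\infty$ as $w\to\infty$, and also as $w\to0$ if $cr<0$. We
apply Theorem \ref{gen}.

\medskip\noindent\textbf{Case I:} $\Delta<0$. Then $Q(1)>0$, the point $(1,0)$
is a center, and there is no wave.

\medskip\noindent\textbf{Case II:} $\Delta>0$. Then $(1,0)$ is a saddle and
the outer wave exists. If $cr<0$, so does the inner wave. If $cr\geq0$, then
$Q(0)\le0$ and convexity give $Q<0$ on $(0,1]$. So $F<0$ on $J_-$, and there
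is no inner wave.

\medskip\noindent\textbf{Case III:} $\Delta=0$. Then $cr=k$ and
$Q=(w-1)(w+2k)$. For $k<-\frac12$ there is only an outer wave, and for
$-\frac12<k<0$ only an inner wave. For $k=-\frac12$ we have $Q\ge0$. For
$k\ge0$ we have $Q>0$ on $J_+$ and $F<0$ on $J_-$. In these last two cases
there is no wave. When a wave exists, $F\sim\frac13(1+2k)(w-1)^3$ gives
$w-1\sim-6/((1+2k)\xi^2)$.

\medskip Undoing the normalization, we have proved the following.

\begin{theorem}\label{class}
Up to translation, the solitary waves of \eqref{D} with speed $c$ and
background $(k,r)$ are as follows.

(1) If $c=k$ or $\Delta<0$, there is none.

(2) If $c\ne k$ and $\Delta>0$, there are exactly two when $cr<0$, one outer
and one inner. When $cr\ge0$ there is exactly one, which is outer. All of
these decay exponentially.

(3) If $c\neq k$ and $\Delta=0$, there is exactly one when $k(k-c)<0$ and
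$c\ne3k$, and none otherwise. It decays like $\xi^{-2}$.

In each case $\varphi=c+dw$ and $\psi=r/w$, where $d=k-c$ and $w(\xi)$ is
given by the integral in \eqref{par} with
\[
F(w)=\tfrac13(w-1)^3+\frac kd(w-1)^2-\frac{2cr}{d^2}(w-1-\ln w).
\]
\end{theorem}

\section{Instability of solitary-wave solutions}

Consider an even normalized wave with $\Delta>0$, and put
\[
\nu=\sqrt{2\Delta},\qquad S=k+r,\qquad P=kr,\qquad\text{so that}\quad
2P-\nu^2=2S .
\]
For localized perturbations we integrate the first equation of \eqref{D} once
in $x$. A perturbation $e^{\lambda t}(U,V)(\xi)$ then satisfies, to first
order,
\[
\lambda U'+(wU')'+(w''+2\varphi+2\psi)U+2\varphi V=0,\qquad
\lambda V+(wV+\psi U)'=0 .
\]
Let $\tau=\int_0^\xi d\xi/w$, $D=\partial_\tau=w\partial_\xi$ and
$W=wV+\psi U$. Primes on profiles still denote $\xi$-derivatives. The system
becomes
\begin{equation}\label{ev}
(D^2+\lambda D+q)U+2\varphi W=0,\qquad(D+\lambda)W=\lambda\psi U,
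\end{equation}
where $q=w(w''+f'(w))=wf'(w)-f(w)+F(w)/w$ tends to $-\nu^2$ at infinity. For
$\Re\lambda>0$ we can eliminate $W$, which leaves the operator
\[
T(\lambda)=D^2+\lambda D+q+2\lambda\varphi(D+\lambda)^{-1}\psi:\
H^2(\mathbb R)\to L^2(\mathbb R).
\]
The wave is \emph{spectrally stable} if $T(\lambda)$ is invertible whenever
$\Re\lambda>0$, and \emph{spectrally unstable} otherwise.

We call it \emph{nonlinearly unstable} if, for every integer $s\ge4$, there is
a classical solution of \eqref{D} on $t<0$ such that
\[
\|(u,v)(\cdot+ct,t)-(\varphi,\psi)\|_{H^s}\to0\quad\text{as }t\to-\infty,
\]
while $u(\cdot,t_0)$ is not a translate of $\varphi$ for some $t_0<0$. Data
arbitrarily close to the wave in $H^s$ then evolve to a fixed positive $L^2$
distance from all its translates.

Write \eqref{ev} as $DY=(M+B(\tau))Y$ for $Y=(U,DU,W)$, where $M$ is constant
and $B$ decays exponentially. With $z=\mu+\lambda$, the characteristic
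polynomial of $M$ is
\begin{equation}\label{chi}
\chi(\mu)=\mu(\mu+\lambda)^2-\nu^2\mu+2S\lambda=\mu(z^2-2P)+2Sz .
\end{equation}
A root $\mu$ has the eigenvector $e(\mu)=(1,\mu,\lambda r/z)$. The operator
$T(\lambda)$ is a compact perturbation of the Fourier multiplier
$\chi(i\kappa)/(i\kappa+\lambda)$. So it is Fredholm of index zero if $\chi$
has no imaginary root, and it is not Fredholm otherwise. For real
$\kappa\ne0$,
\begin{equation}\label{ess}
\chi(i\kappa)=0\iff\lambda=-i\kappa+iS/\kappa\pm\sqrt{2P-S^2/\kappa^2}.
\end{equation}

We use the following standard facts \cite{PW92}. Suppose that $\chi$ has a
simple root $\mu_+$ whose real part exceeds those of the other two. Then
\[
\widetilde Y(\tau)=e(\mu_+)+\int_{-\infty}^\tau e^{(M-\mu_+)(\tau-\tau')}
B(\tau')\widetilde Y(\tau')\,d\tau'
\]
defines a solution $Y=e^{\mu_+\tau}\widetilde Y$. As $\tau\to+\infty$,
$\widetilde Y\to E(\lambda)e(\mu_+)$ exponentially, locally uniformly in
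$\lambda$. The \emph{Evans function} $E$ is analytic. It depends continuously
on the coefficients, under a uniform exponential bound on $B$. If $\mu_+$ lies
in the open right half-plane and the other roots in the open left half-plane,
then $\lambda$ is an eigenvalue if and only if $E(\lambda)=0$.

Assume $S<0$. For $\lambda>0$ there is no imaginary root, because
$\Re\chi(i\kappa)=2\lambda(S-\kappa^2)<0$. For large $\lambda$, two roots are
$-\lambda+O(1)$ and the third is asymptotic to $-2S/\lambda>0$. At $\lambda=0$
the roots are $\nu,0,-\nu$. Hence $E$ is analytic near $[0,\infty)$ and real
on it, and its positive zeros are exactly the positive eigenvalues.

\begin{lemma}\label{large}
Let $S<0$ and let $s\geq0$ be an integer. For large real $\lambda$, the
inverse $T(\lambda)^{-1}:H^s\to H^{s+2}$ exists and is bounded uniformly in
$\lambda$, and $E(\lambda)>0$.
\end{lemma}

\begin{proof}
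Write $T=T_0+b-2\varphi(D+\lambda)^{-1}D\psi$, where $T_0=D^2+\lambda D+2S$
and $b=q+2\varphi\psi-2S$ is a Schwartz function. The symbol of $T_0$ has
modulus at least $\kappa^2+2|S|$, so $T_0^{-1}:H^s\to H^{s+2}$ is uniformly
bounded. By Plancherel's theorem, the kernel of $T_0^{-1}$ has $L^2$ norm
$O(\lambda^{-1/2})$. By Young's inequality, $T_0^{-1}b$ has norm
$O(\lambda^{-1/2})$ on $H^{s+1}$. The operator
$T_0^{-1}\varphi(D+\lambda)^{-1}D\psi$ has norm $O(\lambda^{-1})$ there. A
Neumann series gives a uniform bound in $H^{s+1}$, and the equation improves
it to $H^{s+2}$. In particular $E(\lambda)\ne0$.

For large $\lambda$, the solution $Y$ satisfies $|DU|<U$ near $-\infty$. As
long as $|DU|\le U$, we have $0<U(\tau')\le e^{\tau-\tau'}U(\tau)$ for
$\tau'\le\tau$. Then $W=\lambda(D+\lambda)^{-1}(\psi U)$ gives $|W|\le CU$,
and $DU=-(D+\lambda)^{-1}(qU+2\varphi W)$ gives $|DU|\le CU/\lambda<U$. So
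$U>0$ on $\mathbb R$, and $E(\lambda)\geq0$.
\end{proof}

For $\Delta>0$ the even profile depends smoothly on $c$, with exponentially
decaying derivatives, because the saddle is hyperbolic and $w_*$ is simple.
Differentiating at fixed $\xi,k,r$, without normalizing, define
\begin{equation}\label{N}
N=\int_{\mathbb R}\big(\varphi'\,\partial_c\varphi'+A\,\partial_c\psi\big)d\xi,
\qquad A=2(\varphi-k)+2c\ln\frac{\varphi-c}{k-c}.
\end{equation}
The map \eqref{scale} divides $N$ by $d$.

\begin{lemma}\label{small}
For a normalized wave with $\Delta>0$ we have $E(0)=E'(0)=0$ and
$E''(0)=-N/(\nu K^2)$, where $K=\lim_{\tau\to-\infty}e^{-\nu\tau}w'\neq0$.
\end{lemma}

\begin{proof}
Let $L=D^2+q$ and $U_0=w'$. Differentiating \eqref{ode} gives $LU_0=0$, so
$E(0)=0$. Write the first and third components of $KY$ as
$U_0+\lambda U_1+\lambda^2U_2+\cdots$ and $\lambda W_1+\lambda^2W_2+\cdots$.
All coefficients decay at $-\infty$, and
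\begin{align*}
DW_1&=\psi U_0,&LU_1&=-DU_0-2\varphi W_1,\\
DW_2&=\psi U_1-W_1,&LU_2&=-DU_1-2\varphi W_2 .
\end{align*}
Thus $W_1=r-\psi$. Let $(\Phi,\Psi)=\partial_c(\varphi,\psi)$. Differentiating
\eqref{tw} in $c$, with $g_1=k^2+2kr$ and $g_2=r(k-c)$, gives
\[
w\Psi+\psi\Phi=-W_1,\qquad L\Phi=DU_0+2\varphi W_1 .
\]
Hence, for some constant $C_0$,
\[
U_1=-\Phi+C_0U_0,\qquad W_2=\int_{-\infty}^\xi\Psi\,d\xi+C_0W_1 .
\]
Since $U_1$ decays at $+\infty$, $E'(0)=0$.

As $\tau\to+\infty$ we now have $e^{\nu\tau}U_0\to-K$ and
$e^{-\nu\tau}U_2\to\frac12KE''(0)$, with the corresponding limits for the
derivatives. Integrating $D(U_0DU_2-U_2DU_0)=U_0LU_2$ yields
\[
-\nu K^2E''(0)=-\int U_0(DU_1+2\varphi W_2)\,d\tau .
\]
The terms containing $C_0$ are odd and drop out. Since $2\varphi U_0=DA$ and
$A$ vanishes at infinity, an integration by parts shows that the right side
is $N$.
\end{proof}

\begin{theorem}\label{inst}
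Consider a solitary wave of \eqref{D}, not necessarily normalized.

(1) If $kr>0$, it is spectrally unstable.

(2) If $\Delta>0$, $(k+r)(k-c)<0$ and $(k-c)N>0$, it has a positive
eigenvalue and is nonlinearly unstable.

(3) The hypotheses of (2) hold for every wave with $r=0$. For any background
with $k+r\ne0$, they hold for all outer waves with $|c|$ sufficiently large.
Backgrounds with $k+r=0$ carry no waves.
\end{theorem}

\begin{proof}
(1) The waves of Case III have $kr=k^2/(k-1)<0$ in normalized variables, so
here $\Delta>0$. For $P>0$ and large $\kappa$, \eqref{ess} has a solution with
$\Re\lambda>0$.

(2) Normalize the wave. By Lemmas \ref{large} and \ref{small}, $E$ is negative
for small $\lambda>0$ and positive for large $\lambda$. Let $\lambda_0$ be its
largest real zero and $U_*$ a real eigenfunction. Then $U_*$ lies in every
$H^s$, and the operators $T(n\lambda_0)^{-1}:H^s\to H^{s+2}$, $n\ge2$, are
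uniformly bounded.

We seek a solution in the Lagrangian form
\begin{gather*}
x=ct+\xi(\tau)+\eta(\tau,t),\qquad u=c+y,\qquad v=r/\rho,\\
y=w+\mathcal D\eta,\qquad\rho=w+D\eta,\qquad\mathcal D=\partial_t+D .
\end{gather*}
In these coordinates $\partial_t+u\partial_x$ becomes $\mathcal D$ and
$\partial_x$ becomes $\rho^{-1}D$. The second equation of \eqref{D} holds
because $\mathcal D\rho=Dy$. The integrated first equation, multiplied by
$\rho$, is
\begin{equation}\label{lag}
\mathcal DDy=\frac{(Dy)^2}{2\rho}-\rho\big((y+c)^2-k^2-2kr\big)-2r(y+c).
\end{equation}
To first order, a displacement $e^{\lambda t}\hat\eta$ produces the Eulerian
perturbation
\[
U=(D+\lambda)\hat\eta-w'\hat\eta=w(D+\lambda)(\hat\eta/w),\qquad
W=\lambda\psi\hat\eta .
\]
So the linear part of \eqref{lag} at $\eta=0$ is $T(\lambda)U$. The remainder
$\mathcal G(\Theta)$ is a power series in
$\Theta=(\mathcal D\eta,D\mathcal D\eta,D\eta)$ that starts with quadratic
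terms.

For $\lambda\ge\lambda_0$, the formula $\hat\eta=w(D+\lambda)^{-1}(U/w)$ gives
$\|\hat\eta\|_{H^{s+2}}\le C\lambda^{-1}\|U\|_{H^{s+2}}$. The corresponding
triple $\hat\Theta$ therefore satisfies
$\|\hat\Theta\|_{H^s}\le C\|U\|_{H^{s+2}}$, uniformly in $\lambda$.

Let $\mathcal B$ be the Banach algebra of series
$\sum_{n\ge1}f_n(\tau)e^{n\lambda_0t}$ with norm $\sum\|f_n\|_{H^s}$. For
small $\Theta,\Theta'\in\mathcal B^3$, the series $\mathcal G(\Theta)$ has no
term with $n=1$, and
\[
\|\mathcal G(\Theta)-\mathcal G(\Theta')\|
\le C(\|\Theta\|+\|\Theta'\|)\|\Theta-\Theta'\| .
\]
Solving $T(n\lambda_0)U_n=G_n$ for each $n\ge2$ and forming the triples
defines a bounded linear map $\mathcal S$ on such series. Let $\Theta_*$ be
the triple of $U_*$. For small $\varepsilon>0$, the contraction principle
solves
\[
\Theta=\varepsilon e^{\lambda_0t}\Theta_*+\mathcal S\mathcal G(\Theta).
\]
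The associated $\eta$ solves \eqref{lag}, is smooth in $t<0$, and is
$O(\varepsilon e^{\lambda_0t})$ in $H^{s+2}$. Hence $\tau\mapsto x$ is a
diffeomorphism, and we get a classical solution of \eqref{D} that converges to
the wave in $H^s$. Moreover,
\[
u(\cdot+ct,t)-\varphi=\varepsilon e^{\lambda_0t}U_*+O(e^{2\lambda_0t})
\quad\text{in }L^2 .
\]

If $u$ were always a translate of $\varphi$, then $U_*$ would be a multiple of
$U_0$, say $U_*=U_0$. The first equation of \eqref{ev} would give
$\lambda_0DU_0+2\varphi W=0$. As $\varphi$ has at most two zeros, $W$ would be
even. The even part of the second equation would then give $W=0$, so
$DU_0=0$. This is impossible.

(3) By \eqref{scale} with $d=-1$ we may assume $k>c$. If $r=0$, then
$\Delta=k(c-k)$, and Theorem \ref{class} gives $\Delta>0$ and $k<0$. With
$h=\varphi-k$,
\[
\frac12\int\varphi'^2d\xi=\int_0^{-3k}h\sqrt{\frac{2(-3k-h)}{3(k-c+h)}}\,dh .
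\]
The $c$-derivative of this integral is $N$, and it is positive.

Now fix $(k,r)$ with $k+r\ne0$, and let $\delta=1/(k-c)\to0^+$. The condition
$\Delta>0$ then means $k+r<0$. As a function of $X=\sqrt\delta\,\xi$, the
profile $h$ of the outer wave satisfies
\[
\tfrac12(1+\delta h)h_X^2+\tfrac13h^3+kh^2
+2r(1-k\delta)\frac{\delta h-\ln(1+\delta h)}{\delta^2}=0 .
\]
This equation is analytic at $\delta=0$, where it reduces to
$\frac12h_X^2+\frac13h^3+(k+r)h^2=0$. The limit has a hyperbolic saddle and a
simple turning point. So $h$ is smooth in $\delta$ up to $\delta=0$, with
uniform exponential decay in $X$.

Therefore $\frac12\int\varphi'^2d\xi=\delta^{1/2}j(\delta)$, with $j$ smooth
and $j(0)>0$. Also $\partial_c=\delta^2\partial_\delta$, $A=O(\delta)$ and
$\partial_c\psi=O(\delta^2)$, the last two with exponential decay in $X$. It
follows that
\[
N=\tfrac12j(0)\delta^{3/2}+O(\delta^{5/2})>0 .
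\]
Finally, if $k+r=0$ then $\Delta=-k^2$, and Theorem \ref{class} gives no wave.
\end{proof}

\section{Stability of small solitary-wave solutions}

By Theorem \ref{inst}, an exponentially decaying wave can be spectrally stable
only if $kr\le0$ and $r\neq0$. Fix a background with $kr<0$, $k+r\ne0$ and
$k/r\neq-\frac32$. Let $c$ tend to $c_0=k^2/(k+r)$ from the side on which
$\Delta>0$. Then $\nu\to0$, and the normalized background tends to
$(k_0,r_0)$, where
\[
k_0=1+k/r\notin\{0,-\tfrac12\},\qquad k_0r_0=k_0+r_0=-a,\qquad
a=-\frac{(k+r)^2}{kr}>0 .
\]
In normalized variables $cr\to k_0$, and $f''(1)=2+4cr\to2(1+2k_0)$.

Put $h=w-1=\nu^2\hat h(X)$ with $X=\nu\tau$. The equation $(Dw)^2=-2wF(w)$
becomes
\[
\hat h_X^2=(1+\nu^2\hat h)\,\hat h^2
\big(1-\tfrac13f''(1)\hat h+O(\nu^2\hat h^2)\big).
\]
So there is a \emph{small wave}, outer if $k_0>-\frac12$ and inner if
$k_0<-\frac12$, for which
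\begin{equation}\label{prof}
\hat h\to\frac{3\sech^2(X/2)}{2(1+2k_0)}\ \text{ uniformly},\qquad
|\hat h|\le Ce^{-|X|/2}.
\end{equation}
Along this wave,
\begin{equation}\label{coef}
q=-\nu^2+f''(1)h+O(h^2),\qquad\varphi\psi=P-crh+O(h^2).
\end{equation}

\begin{theorem}\label{stab}
Let $\omega_0=\sqrt{27a/2}$.

(1) As $c\to c_0$, all points $\lambda$ with $\Re\lambda>0$ at which
$T(\lambda)$ is not invertible for the normalized small wave tend to
$\pm i\omega_0$. In particular, for $c$ near $c_0$ there is no positive
eigenvalue.

(2) If $-3<k/r<-\frac32$, the small wave is spectrally stable for all $c$
sufficiently close to $c_0$.
\end{theorem}

\begin{proof}
We work in normalized variables, where $P<0$ and $S<0$. By \eqref{ess} and
$\chi(0)=2S\lambda$, there is no imaginary root for $\Re\lambda>0$. So
$T(\lambda)$ has index zero. By continuity from real $\lambda$, exactly one
root has positive real part. Suppose that along a sequence $\nu\to0$ there are
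eigenvalues $\lambda$ with $\Re\lambda>0$. We pass to subsequences freely.

We first derive a necessary condition. Suppose the roots $\mu_j$ are distinct,
put $z_j=\mu_j+\lambda$, and write the eigenfunction as $Y=\sum y_je(\mu_j)$.
Then
\begin{gather*}
Dy_j=\mu_jy_j+\frac{z_jG_1-2kG_2}{\chi'(\mu_j)},\\
G_1=-(q+\nu^2)U-2hW,\qquad G_2=\lambda(\psi-r)U .
\end{gather*}
Integrate from $-\infty$ if $\Re\mu_j<0$, and from $+\infty$ otherwise. Taking
supremum norms and using $\int|h|\,d\tau\le C\nu$, we get
\begin{equation}\label{nec}
1\le C\nu R,\qquad
R=\max_{j,l}\frac{|z_j|(1+|\lambda|/|z_l|)+|\lambda|}{|\chi'(\mu_j)|}.
\end{equation}

\medskip\noindent\textbf{Case I:} \emph{$\lambda$ stays away from $0$ and
$\pm i\omega_0$.} The limiting polynomial $\mu(\mu+\lambda)^2-2a\lambda$ has
multiple roots only at $\lambda=0,\pm i\omega_0$, and
$\chi(-\lambda)=2P\lambda\ne0$. So $R$ is bounded if $\lambda$ is bounded. If
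$|\lambda|\to\infty$, then \eqref{chi} gives $z_{1,2}\to\pm i\sqrt{2a}$ and
$z_3\sim\lambda$. Thus $|\chi'(\mu_{1,2})|$ is of order $|\lambda|$ and
$|\chi'(\mu_3)|$ is of order $|\lambda|^2$, and $R$ is again bounded. This
contradicts \eqref{nec}.

\medskip\noindent\textbf{Case II:} \emph{$\lambda\to0$ and
$|\lambda|/\nu^3\to\infty$.} The roots are asymptotic to the three cube roots
of $2a\lambda$. Hence $\nu R\le C\nu|\lambda|^{-1/3}\to0$, contradicting
\eqref{nec}.

\medskip\noindent\textbf{Case III:} \emph{$\Lambda=\lambda/\nu^3$ has a finite
limit.} With $W=\nu^2\hat W$, system \eqref{ev} reads
\[
(\partial_X^2+\nu^2\Lambda\partial_X+q/\nu^2)U+2\varphi\hat W=0,\qquad
(\partial_X+\nu^2\Lambda)\hat W=\Lambda\psi U .
\]
By \eqref{prof} and \eqref{coef}, the coefficients converge, with a uniform
exponential bound, to those of a system that reduces to the linearized KdV
equation
\[
U_{XXX}-U_X+3\big(\sech^2(X/2)U\big)_X=2a\Lambda U .
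\]
For $\Re\Lambda\ge0$, the equation $\mu^3-\mu=2a\Lambda$ has exactly one root
$\mu$ with positive real part, and it is simple. The function
$\partial_X[e^{\mu X}(\mu-\tanh(X/2))^2]$ solves the limit equation, as
substitution shows. This gives the known Evans function \cite{PW92,PW97}
\[
E_0(\Lambda)=\Big(\frac{\mu-1}{\mu+1}\Big)^2 .
\]
Its only zero in $\Re\Lambda\geq0$ is a double zero at $\Lambda=0$.

Now $E(\nu^3\Lambda)\to E_0(\Lambda)$ uniformly near each point of this closed
half-plane. So the limit of $\Lambda$ must be $0$. By Hurwitz's theorem,
$E(\nu^3\Lambda)$ has exactly two zeros in a small fixed disc around $0$. By
Lemma \ref{small}, both are at $\Lambda=0$. This contradicts $\Re\lambda>0$
and proves (1).

\medskip\noindent\textbf{Case IV:} \emph{$\lambda\to\lambda_*=\pm i\omega_0$.}
Here we assume $-3<k/r<-\frac32$, that is, $-2<k_0<-\frac12$. The limiting
polynomial is $(\mu+\lambda_*/3)^2(\mu+4\lambda_*/3)$.

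The simple root $\mu_3$ near $-4\lambda_*/3$ is imaginary for imaginary
$\lambda$, since $\chi(i\kappa)/i$ is then a real polynomial in $\kappa$.
Implicit differentiation gives $d\mu_3/d\lambda\to-28/27$. So $\Re\mu_3<0$,
and the other roots are $\mu_{1,2}=\mu_0\pm\sigma$ with $\Re\mu_1>0>\Re\mu_2$.
As $R\le C/|\sigma|$, \eqref{nec} shows that $\hat\sigma=\sigma/\nu$ is
bounded. Let $\hat\sigma\to\sigma_0$, where $\Re\sigma_0\ge0$.

The vectors
\[
e_1=\frac{e(\mu_1)+e(\mu_2)}2,\qquad e_2=\frac{e(\mu_1)-e(\mu_2)}{2\sigma},
\qquad e_3=e(\mu_3)
\]
converge to a Jordan basis of the limit of $M$. In this basis,
\[
M=\begin{pmatrix}\mu_0&1&0\\ \sigma^2&\mu_0&0\\0&0&\mu_3\end{pmatrix},\qquad
B=h\,(b_{jl})+O(h^2).
\]
To find the limit of $b_{21}$, we differentiate
\[
\det(\mu-M-B)=(\mu^2+\lambda\mu+q)(\mu+\lambda)+2\lambda\varphi\psi
\]
in $h$ at $h=0$, $\mu=\mu_0$, and pass to the limit. By \eqref{coef},
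\[
-\lambda_*\lim b_{21}=\tfrac43(1+2k_0)\lambda_*-2k_0\lambda_*,
\qquad\text{so}\quad b_{21}\to-\tfrac23(2+k_0).
\]
Consequently
\begin{equation}\label{pot}
b_{21}\hat h\to\mathcal V(X)=-\frac{2+k_0}{1+2k_0}\sech^2(X/2)>0 .
\end{equation}

Write $Y=e^{\mu_1\tau}(y_1e_1+\nu y_2e_2+\sqrt\nu\,y_3e_3)$. Then
\begin{equation}\label{edge}
y_X=\begin{pmatrix}-\hat\sigma&1&0\\ \hat\sigma^2&-\hat\sigma&0\\
0&0&(\mu_3-\mu_1)/\nu\end{pmatrix}y
+\begin{pmatrix}0\\ \mathcal Vy_1\\0\end{pmatrix}+\mathcal R(X)y,
\end{equation}
where $\int(1+|X|)^2|\mathcal R|\,dX\to0$ by \eqref{prof}. After normalizing
the eigenfunction, $y\to(1,\hat\sigma,0)$ at $-\infty$. Also $y\to0$ at
$+\infty$, because $\Re\mu_1>0$.

The exponential of $X$ times the constant matrix in \eqref{edge} is bounded by
$C(1+X)$ for $X\ge0$, uniformly in $\nu$. Gronwall's inequality, applied to
the Volterra equation from $-\infty$, gives $|y|\le C(1+|X|)$. It also gives
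$y_1\to e^{-\sigma_0X}g$ locally uniformly, where
\[
g_{XX}=(\sigma_0^2+\mathcal V)g,\qquad e^{-\sigma_0X}g\to1\quad(X\to-\infty).
\]
By \eqref{edge}, $(y_2+\hat\sigma y_1)_X$ equals $\mathcal Vy_1$ plus terms
containing $\mathcal R$. Integrating over $\mathbb R$ and passing to the
limit, we obtain
\begin{equation}\label{jost}
0=2\sigma_0+\int\mathcal Ve^{-\sigma_0X}g\,dX
=\lim_{X\to+\infty}e^{-\sigma_0X}(g_X+\sigma_0g).
\end{equation}
This is impossible, for the following reasons.

If $\Re\sigma_0>0$, then \eqref{jost} makes $g$ decay at both ends. So
$-\sigma_0^2$ is an eigenvalue of the nonnegative self-adjoint operator
$-\partial_X^2+\mathcal V$, which forces $\sigma_0$ to be imaginary.

If $\sigma_0=i\vartheta\ne0$, then $g=Ce^{-i\vartheta X}+o(1)$ at $+\infty$.
Constancy of $\operatorname{Im}(\bar gg_X)$ gives
$\vartheta=-\vartheta|C|^2$, which is false.

If $\sigma_0=0$, then $g\geq1$ by \eqref{pot}, so the integral in
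\eqref{jost} is positive.

All cases are excluded, and (2) follows.
\end{proof}

\section{Conclusion}

We have classified the smooth solitary waves of \eqref{G}, correcting and
extending \cite{ZTF}. For \eqref{D}, all waves with $kr>0$ are spectrally
unstable, while all waves with $r=0$ and all fast outer waves are nonlinearly
unstable. Backgrounds with $-3<k/r<-\frac32$ carry both spectrally stable and
nonlinearly unstable waves.

The stability picture is not complete. We have not proved nonlinear stability
of any wave, and for $kr\le0$ at intermediate speeds we have only the
sufficient condition for instability in Theorem \ref{inst}(2). For small waves
with $k/r<-3$ or $-\frac32<k/r<0$, the potential in \eqref{pot} is negative
and has a bound state. Whether this state produces a weak oscillatory
instability remains open.

\end{document}
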